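\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6.6in, 9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Hn}{\mathcal{H}^*}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Comp}{\mathrm{Comp}^{\partial}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
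\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Fields Obtained by Gluing\\ Components of Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field. We determine the fields of definition obtained by gluing two components, both defined over $K$, of Hurwitz schemes of marked $G$-covers of the line, with arbitrary ramification at infinity. The field of the glued component is contained in the field of moduli of a pointed three-point cover which depends only on the two monodromies at infinity, and this bound is attained for every possible pair of monodromies. If the only roots of unity in $K$ are $\pm1$, the fields which occur as $G$ varies are exactly the extensions $K(\zeta_m)$. For every other $K$, all finite extensions of $K$ occur.
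\end{abstract}

\tableofcontents

\section{Introduction}

Fix a number field $K$. For a finite group $G$, the Hurwitz scheme $\Hn(G,n)$ parametrizes $G$-covers of the affine line with $n$ branch points and a marking at infinity. A $K$-point can only lie on a geometrically irreducible component which is defined over $K$. The Galois action on components therefore matters in inverse Galois theory \cite{Fri,Deb}, and its analogue over finite fields matters in arithmetic statistics \cite{EVW,LL}.

Components are orbits of the braid group on $G^n$. Concatenation of tuples, which amounts to gluing covers side by side, turns the set $\Comp(G)$ of all components into a monoid. The \emph{boundary monodromy} of the component $x$ of a tuple $(g_1,\ldots,g_n)$ is $\partial x=g_1\cdots g_n$. It is trivial exactly when the covers in $x$ are unramified at infinity. We write $K(x)$ for the smallest extension of $K$ over which $x$ is defined. Since gluing is a transcendental operation, its effect on these fields is not obvious.

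\begin{question}\label{qn}
Let $x,y\in\Comp(G)$ be defined over $K$. When is $K(xy)$ equal to $K$, and what else can it be?
\end{question}

In the case $\partial x=\partial y=1$, Seguin asked whether one always has $K(xy)=K$; see \cite[Question 1.1]{Seg} and \cite[Question 3.3]{Deb}. Building on work of D\`ebes--Emsalem \cite{DE} and Cau \cite{Cau}, he proved this when the monodromy groups of $x$ and $y$ satisfy $H_1H_2=\gen{H_1,H_2}$, and when each local monodromy class occurs often enough. He also showed that it holds after replacing $x$ and $y$ by suitable conjugates \cite[Theorem 1.2]{Seg}.

We answer Question~\ref{qn} with no hypothesis on the groups, on the number of branch points or on the boundary monodromy. Let $w_K$ be the number of roots of unity in $K$. By the branch cycle lemma, the boundary monodromy of a component defined over $K$ has order dividing $w_K$. For elements $a,b$ of a finite group, consider the $\gen{a,b}$-cover of $\P^1$ with branch cycles $a,b,(ab)^{-1}$ at $0,1,\infty$, together with the three vertices of the marked lift of the upper half-plane. Let $K_{a,b}$ be the field of moduli over $K$ of this pointed cover (Definition~\ref{def:triangle}). Our main result is the following.

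\begin{theorem}\label{thm:main}
Let $K$ be a number field.
\begin{enumerate}[label=(\roman*)]
\item Let $x,y\in\Comp(G)$ be defined over $K$, with boundary monodromies $a,b$. Then
\[ K(xy)\subseteq K_{a,b}. \]
If $\gen{a,b}$ is cyclic, then $K_{a,b}=K$, and so $xy$ is defined over $K$.

Conversely, let $a,b$ be elements of a finite group $H$ whose orders divide $w_K$. There are a finite group $G\supseteq H$ and components $x,y\in\Comp(G)$ defined over $K$, with boundary monodromies $a,b$, such that $K(xy)=K_{a,b}$.
\item If $w_K=2$, the fields $K(xy)$, for all finite groups $G$ and all $x,y\in\Comp(G)$ defined over $K$, are exactly the cyclotomic extensions $K(\zeta_m)$, $m\geq1$.
\item If $w_K>2$, every finite extension of $K$ is equal to $K(xy)$ for some finite group $G$ and some $x,y\in\Comp(G)$ defined over $K$.
\end{enumerate}
\end{theorem}

Thus gluing along $(a,b)$ always preserves $K$-rationality if and only if $K_{a,b}=K$. The special case $a=b=1$ contains all three parts of \cite[Theorem 1.2]{Seg}. Over $\Q$, gluing two rational components gives only cyclotomic fields, whereas over $\Q(i)$ or $\Q(\zeta_3)$ it gives every finite extension.

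Section~\ref{sn:prelim} contains definitions and classical facts. The proof of Theorem~\ref{thm:main} occupies the next three sections.

\begin{itemize}
\item In Section~\ref{sn:degen}, we prove an exact formula for the Galois conjugates of $xy$ (Theorem~\ref{thm:formula}). It holds for homology classes of any degree as well as for components, and it gives the inclusion in (i) and part (ii). The method is degeneration with Deligne's tangential base points \cite{Del}, as in the work of Ihara--Matsumoto \cite{IM} and Ihara--Nakamura \cite{IN} on fundamental groups. The closest results for Hurwitz spaces are those of Ellenberg--Landesman \cite[Appendix A]{EL} and Landesman--Levy \cite[Section 8]{LL}, who use logarithmic geometry to show that certain stabilization maps commute with Frobenius.
\item In Section~\ref{sn:wreath}, we use wreath products to prove the converse in (i), and to replace a product of many components defined over $K$ by a product of two without changing its field of definition (Proposition~\ref{prop:two}).
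\item In Section~\ref{sn:conv}, we prove (iii). From a faithfulness theorem of Hoshi and Mochizuki \cite{HM}, we construct a local system whose deformation class has a prescribed field of moduli. We then turn it into a component with the same field by means of Katz's middle convolution \cite{Katz}, which was brought into inverse Galois theory by Dettweiler--Reiter \cite{DR} and V\"olklein \cite{Vol}.
\end{itemize}

When $w_K=2$, we do not determine which fields occur for products of more than two components. Lemma~\ref{lem:large} shows that they can be arbitrarily large.

\section{Preliminaries}\label{sn:prelim}

In this section, we fix notation, recall the standard properties of components, and define the fields $K_{a,b}$.

\subsection{Notation}

Number fields are subfields of $\Qbar\subset\C$. We write $\Gamma_K$ for the absolute Galois group of $K$, $\chi$ for the cyclotomic character, and $\zeta_m=e^{2\pi i/m}$. Conjugation is written $g^h=hgh^{-1}$, and it applies entrywise to tuples. The \emph{degree} of a tuple is its length, and its \emph{group} is the subgroup generated by its entries. The elementary braid $\tau_i$ acts on tuples by
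\[ (\ldots,g_i,g_{i+1},\ldots)\longmapsto(\ldots,g_{i+1}^{g_i},g_i,\ldots). \]
We denote a braid orbit by any of its tuples, and the group of an orbit $x$ by $\gen{x}$. An orbit is \emph{product-one} if $\partial x=1$.

\subsection{Main objects}

Let $\Conf_n$ be the $\Q$-scheme of unordered configurations of $n$ distinct points on the affine line with coordinate $z$. A \emph{$G$-cover} branched at a configuration $\ul t$ is a left $G$-torsor over $\A^1\setminus\ul t$. It may be disconnected, and some branch cycles may be trivial.

Consider a family of $G$-covers over a smooth variety $S$. Let $p$ be either $\infty$ or a rational number which is a branch point throughout the family, with local parameter $\pi=1/z$ or $\pi=z-p$. If $|G|$ divides $m$, the pullback of the family under $\pi=\alpha^m$ extends uniquely to a torsor across $\alpha=0$, by Abhyankar's lemma. Its restriction to $\alpha=0$ is a $G$-torsor over $S$ which does not depend on $m$: the \emph{tangential fiber} at $p$. Over $\C$, it consists of the germs of sections of the cover above the ray $\pi>0$.

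A \emph{marked} $G$-cover is a $G$-cover with a point $\star$ in its tangential fiber at $\infty$. Replacing $\star$ by $g\star$ conjugates the branch cycles by $g$. Marked $G$-covers have a fine moduli scheme $\Hn(G,n)$ over $\Q$, finite \'etale over $\Conf_n$, whose geometric components are the braid orbits on $G^n$; see \cite[Section 8]{EVW2}, \cite{Wood} and \cite[Section 2]{LL}. Hence $\Gamma_\Q$ acts on the set $\Comp(G)$ of braid orbits of all degrees. The scheme and the monoid studied in \cite{Seg} are the product-one parts of $\Hn(G,n)$ and $\Comp(G)$.

Let $\Lambda$ be $\F_\ell$ or $\Q_\ell$ for a prime $\ell$. Gluing covers side by side \cite[\S2.6]{EVW} defines a ring structure on
\[ R=\bigoplus_{n,i}H_i\big(\Hn(G,n)(\C),\Lambda\big)=\bigoplus_{a\in G}R_a, \]
where $R_a$ is the homology of the locus with boundary monodromy $a$. The group $G$ acts on $R$ by changing the marking, and $\Gamma_\Q$ acts by duality with \'etale cohomology. The part $i=0$ is the monoid ring of $\Comp(G)$.

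\subsection{Classical facts}

We call two $G$-covers \emph{homeomorphic} if there is an orientation-preserving $G$-equivariant homeomorphism between their smooth compactifications. Such a map induces a homeomorphism of $\P^1(\C)$ which preserves the local monodromy classes.

\begin{proposition}\label{prop:facts}
Let $x,x'\in\Comp(G)$ and $\sigma\in\Gamma_\Q$.
\begin{enumerate}[label=(\roman*)]
\item The Galois action commutes with the maps induced by group morphisms, in particular with conjugation. It preserves degrees and groups, and $K(x)$ does not depend on the ambient group.
\item We have $\partial(\sigma.x)=(\partial x)^{1/\chi(\sigma)}$. The conjugacy classes in $\gen x$ of the entries of $\sigma.x$ are the $1/\chi(\sigma)$-th powers of those of $x$. In particular, a tuple of commuting elements whose orders divide $w_K$ is defined over $K$.
\item We have $x^{\partial x}=x$, and more generally $a$ acts trivially on $R_a$. If $x$ is product-one, then $x^g=x$ for all $g\in\gen x$.
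\item All covers in $x$ and in $x\cdot((\partial x)^{-1})$ are homeomorphic to one another. Conversely, assume that $x$ and $x'$ have the same degree and contain homeomorphic covers. If the induced homeomorphism of $\P^1(\C)$ fixes $\infty$, or if $x$ and $x'$ are product-one, then $x'=x^g$ for some $g\in G$.
\end{enumerate}
\end{proposition}

Point (i) is functoriality in $G$, and (ii) is the branch cycle lemma \cite{Fri,Wood}. The first assertion of (iii) comes from rotating the plane through a full turn; for the second, see \cite[Section 2]{Seg}. Point (iv) is Hurwitz's topological classification of branched covers.

\subsection{Triangles}

Let $\mathcal P(G)$ be the set of isomorphism classes of $G$-covers over $\Qbar$ branched at $\{0,1\}$, equipped with points $\star_0,\star_1,\star_\infty$ in their three tangential fibers. This is a finite $\Gamma_\Q$-set, functorial in $G$, which we also regard as a finite \'etale $\Q$-scheme.

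Let $a$ and $b$ be the monodromies of small loops around $0$ and $1$, read at $\star_0$ and $\star_1$. Identify the three fibers by transport through the upper half-plane, and define $u,v\in G$ by $\star_\infty=u\star_0=v\star_1$. This gives a bijection $\mathcal P(G)\simeq G^4$, and we write $[a,b;u,v]$ for the corresponding element. Its branch cycles read at $\star_\infty$ are $(a^u,b^v)$. By the branch cycle lemma and by functoriality, for $\sigma\in\Gamma_\Q$ we have
\begin{equation}\label{eq:uv}
\sigma.[a,b;1,1]=[a',b';u,v]\qquad\text{with}\quad a'=a^{1/\chi(\sigma)},\quad b'=b^{1/\chi(\sigma)},\quad u,v\in\gen{a,b}.
\end{equation}

Each $\star_p$ determines a point above $p$ on the compactified cover.

\begin{definition}\label{def:triangle}
The \emph{triangle} of $(a,b)$ is the compactified $G$-cover underlying $[a,b;1,1]$, equipped with these three points. The field $K_{a,b}$ is the fixed field of the stabilizer in $\Gamma_K$ of its isomorphism class.
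\end{definition}

Two elements of a tangential fiber determine the same point exactly when they differ by a power of the local monodromy. So, in the notation of \eqref{eq:uv}, an element $\sigma\in\Gamma_K$ fixes $K_{a,b}$ if and only if $a'=a$, $b'=b$ and
\begin{equation}\label{eq:cond}
u\in(a'b')^k\gen{a'}\quad\text{and}\quad v\in(a'b')^k\gen{b'}\qquad\text{for some }k\in\Z.
\end{equation}
In particular, $K_{a,b}$ does not depend on the ambient group, and it can only shrink when $a,b$ are replaced by their images under a group morphism.

\begin{lemma}\label{lem:cyclic}
If $\gen{a,b}$ is cyclic, then \eqref{eq:cond} holds for every $\sigma\in\Gamma_\Q$. If moreover the orders of $a,b$ divide $w_K$, then $K_{a,b}=K$.
\end{lemma}

\begin{proof}
Let $H=\gen{a,b}=\gen{a',b'}$. The groups $H/\gen{a'}$ and $H/\gen{b'}$ have coprime orders, and $a'b'$ generates both. The Chinese remainder theorem gives $k$.
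\end{proof}

\section{The degeneration approach}\label{sn:degen}

In this section, we compute the Galois conjugates of a product by letting the branch points of each factor collide (Subsection~\ref{ss:formula}). We deduce the inclusion of Theorem~\ref{thm:main}~(i) in Subsection~\ref{ss:mult}, and Theorem~\ref{thm:main}~(ii) in Subsection~\ref{ss:dihedral}.

\subsection{The gluing formula}\label{ss:formula}

\begin{theorem}\label{thm:formula}
Let $x\in R_a$ and $y\in R_b$; for instance, $x$ and $y$ may be components with boundary monodromies $a$ and $b$. Let $\sigma\in\Gamma_\Q$, and define $u,v$ by \eqref{eq:uv}. Then
\[ \sigma.(xy)=(\sigma.x)^u\,(\sigma.y)^v. \]
\end{theorem}

\begin{proof}
By linearity, we may assume that $x$ and $y$ are classes on $\Hn(G,n_0)$ and $\Hn(G,n_1)$. If $n_0=0$, then $x$ is a scalar, $a=1$ and $v\in\gen b$, so the claim follows from Proposition~\ref{prop:facts}~(iii). The case $n_1=0$ is symmetric. Assume $n_0,n_1\geq1$, and put $n=n_0+n_1$ and $X=\Conf_{n_0}\times\Conf_{n_1}$.

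\medskip\noindent\textbf{Step 1: A degenerating family.}
There is an open neighborhood $U$ of $X\times\{0\}$ in $X\times\A^1$ such that
\[ (\ul s_0,\ul s_1,\varepsilon)\longmapsto\varepsilon\ul s_0\cup(1+\varepsilon\ul s_1) \]
is a $\Q$-morphism $U\setminus\{\varepsilon=0\}\to\Conf_n$. Pull back $\Hn(G,n)$ along it, and substitute $\varepsilon=\eta^m$. By Abhyankar's lemma and purity of the branch locus, for $m$ sufficiently divisible the result $T$ extends to a finite \'etale cover $\overline T$ of the preimage of $U$ in $X\times\A^1_\eta$. Let $S=\overline T\setminus T$ be the divisor $\eta=0$. It is finite \'etale over $X$. Let $Y$ be the family of marked $G$-covers given by the morphism $T\to\Hn(G,n)$.

\medskip\noindent\textbf{Step 2: Cutting the family into three pieces.}
For $p\in\{0,1\}$, consider the following charts over $\overline T$, from each of which we remove the closure of the branch locus of $Y$:
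\begin{itemize}
\item the \emph{outer chart} $\overline T\times\A^1$ with coordinate $z$, and the \emph{chart at infinity} $\overline T\times\A^1$ with coordinate $z^{-1/m}$;
\item the \emph{inner chart} $\overline T\times\A^1$ with coordinate $z_p=(z-p)/\eta^m$;
\item the \emph{neck} $\{\alpha\beta=\eta\}\subset\overline T\times\A^2_{\alpha,\beta}$, with $z-p=\alpha^m$ and $z_p=\beta^{-m}$.
\end{itemize}
The locus removed from a neck does not meet $\{\alpha=\beta=0\}\simeq S$. All charts are smooth over $\Q$, because $\eta:\overline T\to\A^1$ is smooth. On each of them, $Y$ defines a $G$-torsor outside $\eta=0$, whose ramification indices along the components of $\eta=0$ divide $|G|$. Replace $m$ by $m|G|$, which extracts $|G|$-th roots of $\eta$, $\alpha$ and $\beta$. By Abhyankar's lemma and purity again, the torsors now extend to the whole charts. The extensions are unique, so they are compatible with the changes of coordinates.

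Restrict to $\eta=0$. The outer chart gives a family $Z$ over $S$ of $G$-covers branched at $\{0,1\}$. It is marked: in the chart at infinity, the marking of $Y$ is a section over $T$ of a finite \'etale $\overline T$-scheme, so it extends to $\overline T$. The inner charts give families $Y_p$ over $S$ of $G$-covers branched at $\ul s_p$.

Let $F_p\to S$ be the restriction of the torsor on the neck to $\alpha=\beta=0$. By first restricting to the axis $\beta=0$, we see that $F_p$ is the tangential fiber of $Z$ at $p$. By first restricting to the axis $\alpha=0$, we see that it is also the tangential fiber of $Y_p$ at $\infty$. With $\widetilde S=F_0\times_SF_1$, the triple $(Y_0,Y_1,Z)$ therefore defines a $\Q$-morphism
\[ \kappa:\widetilde S\longrightarrow\Hn(G,n_0)\times\Hn(G,n_1)\times\mathcal P(G). \]

\medskip\noindent\textbf{Step 3: Topological description.}
We claim that $\kappa$ is an isomorphism onto the open and closed subscheme of triples $(Y_0,Y_1,[a_0,a_1;u_0,u_1])$ with $\partial Y_0=a_0$ and $\partial Y_1=a_1$. Both sides are finite \'etale over $X$, so it is enough to consider complex points.

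A point of $S(\C)$ above $(\ul s_0,\ul s_1)$ is the limit of a unique germ of a continuous family of marked covers branched at $\varepsilon\ul s_0\cup(1+\varepsilon\ul s_1)$, for small real $\eta>0$. Cut such a cover along the two circles $|z-p|=\sqrt\varepsilon$. The extended torsors are covering spaces of the charts. Letting $\eta$ decrease to $0$ thus identifies the outer piece with $Z$ and the inner pieces with $Y_0$ and $Y_1$, up to removing punctured disks. It identifies $F_p$ with the fiber above $p+\sqrt\varepsilon$, which is the point $\alpha=\beta=\sqrt\eta$ of the neck. These identifications are compatible with the two descriptions of $F_p$ in Step 2: the torsor is trivial on a small real quadrant $\alpha,\beta\geq0$, and the edges of this quadrant are the rays defining the two tangential fibers.

Two pointed $G$-torsors over a circle are isomorphic if and only if their monodromies are equal, and then the isomorphism is unique. So three pointed pieces with matching monodromies can be reassembled in exactly one way. This proves the claim.

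Let $j:S(\C)\to T(\C)$ be the map, well defined up to homotopy, which pushes $S$ slightly in the direction $\eta>0$. Consider the composition
\[ \mu:\widetilde S(\C)\longrightarrow S(\C)\overset{j}{\longrightarrow}T(\C)\longrightarrow\Hn(G,n)(\C). \]
Above $[a_0,a_1;u_0,u_1]$, it places small copies of $Y_0$ and $Y_1$ at $0$ and $1$. The marking at infinity, transported through the upper half-plane, becomes $u_p\star_p$ on $Y_p$. Hence, for $x_p\in R_{a_p}$,
\begin{equation}\label{eq:mu}
\mu_*\big(x_0\times x_1\times[a_0,a_1;u_0,u_1]\big)=x_0^{u_0}\,x_1^{u_1}.
\end{equation}

\medskip\noindent\textbf{Step 4: Equivariance.}
The argument of $\eta$ identifies a punctured tubular neighborhood of $S(\C)$, up to homotopy, with the product of $S(\C)$ and a circle, and $j$ with the inclusion of a slice. Up to sign, $j^*$ is therefore the composition
\[ H^i(T_{\Qbar},\Lambda)\xrightarrow{\ (\eta)\,\cup\ }H^{i+1}(T_{\Qbar},\Lambda(1))\xrightarrow{\ \mathrm{Res}\ }H^i(S_{\Qbar},\Lambda), \]
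where $(\eta)$ is the Kummer class of $\eta$. Since $\eta$ is defined over $\Q$, this map is $\Gamma_\Q$-equivariant. The other two factors of $\mu$ are $\Q$-morphisms, and so is $\kappa$. Thus $\mu_*$ is equivariant, and \eqref{eq:mu} gives
\[ \sigma.(xy)=\sigma.\mu_*\big(x\times y\times[a,b;1,1]\big)=\mu_*\big(\sigma.x\times\sigma.y\times[a',b';u,v]\big)=(\sigma.x)^u(\sigma.y)^v.\qedhere \]
\end{proof}

\subsection{When the Galois action is multiplicative}\label{ss:mult}

\begin{corollary}\label{cor:mult}
Let $x\in R_a$, $y\in R_b$ and $\sigma\in\Gamma_\Q$. We have $\sigma.(xy)=(\sigma.x)(\sigma.y)$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ fixes $\Q_{a,b}$;
\item $\gen{a,b}$ is cyclic;
\item $y$ is a component and $a$ centralizes $\gen y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $x'=\sigma.x$, $y'=\sigma.y$ and $c=a'b'$. By Proposition~\ref{prop:facts}~(iii), the elements $a'$, $b'$ and $c$ fix $x'$, $y'$ and $x'y'$ respectively. In cases (i) and (ii), condition \eqref{eq:cond} holds, so $(x')^u(y')^v=(x'y')^{c^k}=x'y'$.

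In case (iii), the group $\gen{a',b'}$ is abelian and fixes $y'$. Write $u=c^k(a')^i$. Then $c^{-k}v$ fixes $y'$, and we conclude in the same way.
\end{proof}

Case (i) and Lemma~\ref{lem:cyclic} prove the first half of Theorem~\ref{thm:main}~(i). Case (ii) shows moreover that $\Gamma_\Q$ acts on the homology ring $R_1$ by ring automorphisms, compatibly with the $R_1$-module structure of $R$.

\subsection{Fields with two roots of unity}\label{ss:dihedral}

The next result implies Theorem~\ref{thm:main}~(ii).

\begin{theorem}\label{thm:dihedral}
Assume $w_K=2$. Let $x,y$ be components defined over $K$, and let $m$ be the order of $\partial(xy)$. Then $K(xy)$ is $K(\zeta_m)$ or $K(\zeta_{2m})$. For every $m\geq1$, the field $K(\zeta_m)$ occurs.
\end{theorem}

\begin{proof}
Let $a=\partial x$ and $b=\partial y$. The branch cycle lemma gives $a^2=b^2=1$ and $K(\zeta_m)\subseteq K(xy)$. The group $\gen{a,b}$ is a quotient of the dihedral group $\gen{a_0,b_0\mid a_0^2,b_0^2,(a_0b_0)^m}$. The cover with branch cycles $(a_0,b_0)$ is
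\begin{equation}\label{eq:dihedral}
\P^1\longrightarrow\P^1,\qquad s\longmapsto z=\frac{s^m+2+s^{-m}}4,
\end{equation}
and its group is generated by $s\mapsto\zeta_ms$ and $s\mapsto1/s$. All these automorphisms, and all points above $0,1,\infty$, are defined over $\Q(\zeta_{2m})$. Hence $K(xy)\subseteq K_{a,b}\subseteq K(\zeta_{2m})$. Since $[K(\zeta_{2m}):K(\zeta_m)]\leq2$, the first claim follows.

For the second claim, take $x=(a_0)$ and $y=(b_0)$. The cover \eqref{eq:dihedral}, its automorphisms and its two points above $\infty$ are defined over $\Q(\zeta_m)$. An automorphism of $\Qbar$ fixing $\zeta_m$ can therefore only change the marking by a power of $a_0b_0$, which does not change the component. So $K(xy)=K(\zeta_m)$.
\end{proof}

\section{The wreath product approach}\label{sn:wreath}

This section contains two constructions. In Subsection~\ref{ss:optimal}, we build components whose product remembers the three vertices of a triangle, which completes the proof of Theorem~\ref{thm:main}~(i). In Subsection~\ref{ss:two}, we reduce the number of factors in a product.

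\subsection{Optimality of the bound}\label{ss:optimal}

\begin{theorem}\label{thm:optimal}
Let $a,b$ be elements of a finite group $H$ whose orders divide $w_K$. There are a finite group $G\supseteq H$ and $x,y\in\Comp(G)$ defined over $K$ such that $\partial x=a$, $\partial y=b$ and $K(xy)=K_{a,b}$.
\end{theorem}

\begin{proof}
If $a$ or $b$ is trivial, then $K_{a,b}=K$ and we take $x=(a)$, $y=(b)$. Otherwise, put
\[ \Omega=H/\gen a\ \sqcup\ H/\gen b,\qquad G=\F_2^{\Omega}\rtimes H, \]
and let $G$ act on $\Omega$ through $H$. Let $\omega_a,\omega_b\in\Omega$ be the two trivial cosets, and let $e_a,e_b\in\F_2^\Omega$ be the corresponding basis vectors. Set
\[ \tilde a=e_aa,\qquad\tilde b=e_bb,\qquad x=(\tilde a,e_a),\qquad y=(\tilde b,e_b). \]
As $e_a$ commutes with $a$ and $w_K$ is even, we have $\partial x=a$, and $x$ is defined over $K$ by Proposition~\ref{prop:facts}~(ii). The same holds for $y$.

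The centralizer of $\tilde a$ fixes $\omega_a$. Indeed, if an element with image $h\in H$ centralizes $\tilde a$, then $h\cdot e_a-e_a\in(1-a)\F_2^\Omega$. All vectors of this subspace vanish at the fixed point $\omega_a$ of $a$, so $h\omega_a=\omega_a$. Likewise, the centralizer of $\tilde b$ fixes $\omega_b$. Moreover $\tilde a$ and $\tilde b$ are not conjugate, since the sum of the coordinates indexed by $H/\gen a$ is a morphism $G\to\F_2$ separating them. We thus have a well-defined equivariant map
\[ \tilde a^g\mapsto g\omega_a,\qquad\tilde b^g\mapsto g\omega_b. \]

Each tuple in the orbit $xy$ consists of a conjugate of $\tilde a$, a conjugate of $\tilde b$, and two elements of $\F_2^\Omega$. Delete the latter two and apply the above map to obtain an ordered pair $(\omega,\omega')\in\Omega^2$. Define $\rho:\Omega\to H$ by $\rho(h\omega_a)=a^h$ and $\rho(h\omega_b)=b^h$. An elementary braid either leaves the pair unchanged or acts on it by the bijection
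\[ (\omega,\omega')\longmapsto(\rho(\omega)\omega',\omega). \]
This bijection preserves $\rho(\omega)\rho(\omega')$, and its square multiplies both coordinates by this element. Consequently, the pairs arising from $xy$ with first coordinate in $H/\gen a$ have the form $((ab)^k\omega_a,(ab)^k\omega_b)$.

Now assume that $\sigma\in\Gamma_K$ fixes $xy$. By Theorem~\ref{thm:formula}, we have $x^uy^v=xy$, so $(u\omega_a,v\omega_b)$ is such a pair. This is condition \eqref{eq:cond}, and hence $\sigma$ fixes $K_{a,b}$. Thus $K_{a,b}\subseteq K(xy)$. The reverse inclusion follows from Corollary~\ref{cor:mult}~(i).
\end{proof}

\begin{example}
Let $a,b$ generate $(\Z/2\Z)^2$. Their triangle is the cover \eqref{eq:dihedral} for $m=2$, with vertices $s=\infty$, $s=1$ and one of $s=\pm i$. No nontrivial deck transformation fixes both $\infty$ and $1$, so $\Q_{a,b}=\Q(i)$. We obtain two components of degree $2$ defined over $\Q$ whose product has field of definition $\Q(i)$. All four branch cycles and the boundary monodromy are involutions, so the branch cycle lemma does not detect this.
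\end{example}

\subsection{Reduction to two factors}\label{ss:two}

In this subsection, we write $w=w_K$, and $\mu_w$ denotes the group of roots of unity in $K$.

\begin{lemma}\label{lem:fold}
Let $k\geq1$, and let $\xi=\xi_1\cdots\xi_{wk}$ be a product-one component whose factors $\xi_j$, possibly empty, are defined over $K$. There are a finite group $G'$ and a component $\xi'\in\Comp(G')$ such that $\xi'$ is a product of $k+1$ components defined over $K$, the element $c=\partial\xi'$ has order $w$, and
\[ K(\xi')=K\big(\xi'\cdot(c^{-1})\big)=K(\xi). \]
\end{lemma}

\begin{proof}
Let $G=\gen\xi$ and $G'=G^{\mu_w}\rtimes\mu_w$.

\medskip\noindent\textbf{Step 1: Construction.}
Let $Y$ be a marked $G$-cover of the line with coordinate $s$, unramified at infinity, whose branch points have distinct nonzero $w$-th powers. Put
\[ Y'=\big\{(s,(y_\zeta)_{\zeta\in\mu_w})\ :\ s\neq0,\ \ y_\zeta\in Y\text{ lies above }\zeta s\big\}. \]
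The group $G^{\mu_w}$ acts coordinatewise, and $\omega\in\mu_w$ sends $(s,(y_\zeta))$ to $(\omega s,(y_{\zeta\omega}))$. Via $z=s^w$, this makes $Y'$ a $G'$-cover, branched at $0$ and at the $w$-th powers of the branch points of $Y$. Its local monodromies at $0$ and $\infty$ have order $w$. We mark it by taking $s=z^{1/w}$ and all $y_\zeta$ on the marked sheet of $Y$ at infinity.

This construction is a $K$-morphism on a dense open subset of the product-one locus of $\Hn(G,n)$. It therefore induces a $\Gamma_K$-equivariant map $I$ from product-one components to $\Comp(G')$. Let $\xi'=I(\xi)$.

\medskip\noindent\textbf{Step 2: Factorization.}
Let $D_1,\ldots,D_k$ be small disks around $s=1,\ldots,k$. The component $\xi$ contains a cover $Y$ whose branch points lie in the $wk$ disks $\zeta D_i$, and whose restrictions to these disks, suitably ordered and marked, belong to $\xi_1,\ldots,\xi_{wk}$. After a small perturbation, its branch points have distinct $w$-th powers.

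Above the image of $D_i$, the cover $Y'$ is induced from the fiber product of the $w$ covers $Y|_{\zeta D_i}$. Each branch cycle of this fiber product lies in a single factor of $G^{\mu_w}$, and cycles in different factors commute. Its component is thus, up to conjugation, a product of $w$ of the $\xi_j$, placed in distinct factors. It is defined over $K$ by Corollary~\ref{cor:mult}~(iii).

Above a small disk around $z=0$, the cover $Y'$ has a single branch cycle, of order $w$, which also gives a component defined over $K$. Finally, $\xi'$ is a product of conjugates of these $k+1$ components, and conjugation preserves fields of definition.

\medskip\noindent\textbf{Step 3: Fields of definition.}
For $\sigma\in\Gamma_K$, Corollary~\ref{cor:mult}~(ii) gives
\[ \sigma.\big(\xi'\cdot(c^{-1})\big)=(\sigma.\xi')\cdot(c^{-1})=I(\sigma.\xi)\cdot(c^{-1}). \]
Hence $K(\xi'\cdot(c^{-1}))\subseteq K(\xi')\subseteq K(\xi)$.

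Conversely, assume that $\sigma$ fixes $\xi'\cdot(c^{-1})$. By Proposition~\ref{prop:facts}~(iv), the covers in $I(\xi)$ and in $I(\sigma.\xi)$ are homeomorphic. The compactification of $Y$, with its $G$-action, is the quotient of that of $Y'$ by the subgroup $\{(g_\zeta):g_1=1\}$ of $G^{\mu_w}$. So the covers in $\xi$ and in $\sigma.\xi$ are homeomorphic. By Proposition~\ref{prop:facts}~(iv) and (iii), we get $\sigma.\xi=\xi^g=\xi$ for some $g\in G$.
\end{proof}

\begin{proposition}\label{prop:two}
Assume $w_K>2$. Let $\xi$ be a product-one component which is a product of any number of components defined over $K$. Then $K(\xi)=K(xy)$ for two components $x,y$ defined over $K$, for some finite group.
\end{proposition}

\begin{proof}
Since $w$ is even, we have $w\geq4$. Let $q$ be the number of factors of $\xi$. Add empty factors and apply Lemma~\ref{lem:fold} with $k=\lceil q/w\rceil$. If $q\leq4$, then $k=1$ and $\xi'$ is the required product. If $q\geq5$, then $\xi'\cdot(c^{-1})$ is a product-one component with the same field as $\xi$, and it is a product of $k+2<q$ components defined over $K$. We conclude by induction on $q$.
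\end{proof}

\section{The convolution approach}\label{sn:conv}

In this section, we prove Theorem~\ref{thm:main}~(iii). We assume $w=w_K>2$ and fix a finite extension $L$ of $K$. By Proposition~\ref{prop:two}, it is enough to find a product-one tuple of elements of order dividing $w$ whose component has field of definition exactly $L$ over $K$.

In Subsection~\ref{ss:large}, we find a tuple of involutions whose field contains $L$. In Subsection~\ref{ss:seed}, we deduce a tuple of matrices whose braid orbit, taken \emph{up to change of basis}, has field exactly $L$. This does not suffice, because the changes of basis need not lie in the monodromy group. Middle convolution (Subsection~\ref{ss:mc}) keeps this field while making the monodromy group so large that they do, up to scalars (Subsection~\ref{ss:proof}).

By Dirichlet's theorem, we can fix a prime $\ell\equiv1+w\pmod{2w}$. Then $(\ell-1)/w$ is an odd integer. We also fix $\lambda\in\F_\ell^\times$ such that $-\lambda$ has order $w$. Note that $\lambda^w=1$ and $\lambda\neq\pm1$.

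\subsection{Tuples of involutions with large fields of definition}\label{ss:large}

We use the following result. It is the case of genus $2$ of \cite[Corollary 6.4]{HM}, combined with Belyi's theorem that the outer action of $\Gamma_\Q$ on the profinite fundamental group of $\P^1_{\Qbar}\setminus\{0,1,\infty\}$ is faithful.

\begin{theorem}[Hoshi--Mochizuki]\label{thm:HM}
Let $\mathcal M_2$ be the moduli stack over $\Q$ of smooth projective curves of genus $2$, and let $\Pi$ be the profinite fundamental group of a geometric fiber of the universal curve. Every element of the kernel of the monodromy representation $\pi_1(\mathcal M_2)\to\mathrm{Out}(\Pi)$ has trivial image in $\Gamma_\Q$.
\end{theorem}

Consider the group
\[ \Delta=\gen{\delta_1,\ldots,\delta_6\mid\delta_1^2,\ldots,\delta_6^2,\ \delta_1\cdots\delta_6}. \]
For $k\geq2$, let $M_k$ be its quotient by the intersection of all normal subgroups of index at most $k$. This is a finite group in which the $\delta_i$ have order $2$. Let $\xi_k\in\Comp(M_k)$ be the component of $(\delta_1,\ldots,\delta_6)$.

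\begin{lemma}\label{lem:large}
The fields $\Q(\xi_k)$ increase with $k$, and their union is $\Qbar$. Every Galois conjugate of $\xi_k$ has the form $\alpha(\xi_k)$ with $\alpha\in\Aut(M_k)$.
\end{lemma}

\begin{proof}
The fields increase by Proposition~\ref{prop:facts}~(i). Assume that $\sigma\in\Gamma_\Q$ fixes every $\xi_k$. We must show that $\sigma=1$.

Through the section at infinity, the arithmetic fundamental group $\pi_1(\Conf_6,\ul t)$ acts on $\pi_1(\P^1_{\Qbar}\setminus\ul t,\infty)$. It permutes the inertia subgroups, so it acts on the quotient $\widehat\Delta=\varprojlim M_k$. This induces its action on the corresponding points in the fibers of Hurwitz schemes. Since $\sigma$ fixes $\xi_k$, some lift of $\sigma$ to $\pi_1(\Conf_6,\ul t)$ fixes the projection $\widehat\Delta\to M_k$. Such lifts form a closed set which decreases with $k$. By compactness, some lift of $\sigma$ acts trivially on $\widehat\Delta$.

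The equation $s^2=\prod_i(z-t_i)$ defines a family of curves of genus $2$ over $\Conf_6$, with a section above $z=\infty$. The fundamental group of its geometric fiber is the kernel of the morphism $\widehat\Delta\to\{\pm1\}$ sending each $\delta_i$ to $-1$, and its monodromy action is the restriction of the above action. So our lift of $\sigma$ maps into the kernel of $\pi_1(\mathcal M_2)\to\mathrm{Out}(\Pi)$. By Theorem~\ref{thm:HM}, we get $\sigma=1$.

For the last claim, Proposition~\ref{prop:facts} shows that a Galois conjugate of $\xi_k$ is represented by a surjection $\Delta\to M_k$. Its kernel is an intersection of normal subgroups of index at most $k$, because $M_k$ embeds in a product of groups of order at most $k$. It therefore factors through an automorphism of $M_k$.
\end{proof}

\subsection{A local system with prescribed field of moduli}\label{ss:seed}

\begin{definition}
Let $V$ be a finite-dimensional $\F_\ell$-vector space. A tuple $\ul A=(A_1,\ldots,A_n)$ in $\GL(V)$ is \emph{admissible} if the $A_i$ have order $2$, their product is $-1$, and they generate an irreducible subgroup.
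\end{definition}

A \emph{reflection} is an involution whose $(-1)$-eigenspace is a line.

\begin{lemma}\label{lem:seed}
There are an $\F_\ell$-vector space $V$, a tuple $\ul A^0$ in $\GL(V)$ and a reflection $r\in\GL(V)$ with the following property. For every $N\geq1$, the tuple $\ul A$ obtained by appending $2N$ copies of $r$ to $\ul A^0$ is admissible, and its component $\tilde\xi$ satisfies, for all $\sigma\in\Gamma_\Q$,
\[ \sigma.\tilde\xi\text{ is $\GL(V)$-conjugate to }\tilde\xi\iff\sigma\in\Gamma_L. \]
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction.}
Take $M=M_k$ and $\xi=\xi_k$ for a large $k$. By Lemma~\ref{lem:large}, we may assume that $L\subseteq\Q(\xi)$ and that $|M|$ is as large as needed. Let $Q\subseteq\Aut(M)$ be the stabilizer of the orbit $\Gamma_L.\xi$. The actions of $\Aut(M)$ and $\Gamma_\Q$ commute, and the stabilizer of $\xi$ in $\Gamma_\Q$ lies in $\Gamma_L$. Together with the last claim of Lemma~\ref{lem:large}, this gives
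\begin{equation}\label{eq:Q}
\sigma\in\Gamma_L\iff\sigma.\xi=\alpha(\xi)\text{ for some }\alpha\in Q.
\end{equation}

The holomorph $\Hol(M)=M\rtimes\Aut(M)$ is the normalizer of the left translations in the group of permutations of $M$. The fixed set of a nontrivial element of $\Hol(M)$ is empty or a coset of a proper subgroup, so such an element has at most $3|M|/4$ cycles. As $M$ is generated by five elements, $|\Hol(M)|\leq|M|^6$. Thus at most $|M|^6\,2^{3|M|/4}<2^{|M|}$ subsets of $M$ have a nontrivial stabilizer in $\Hol(M)$. Choose a subset $E\subset M$ with trivial stabilizer. Necessarily $1<|E|<|M|$.

Let $V=\F_\ell^M$, on which $\Hol(M)$ acts by permutation matrices. For $E'\subseteq M$, let $d_{E'}$ be the diagonal matrix with entries $-1$ on $E'$ and $1$ elsewhere. These matrices form a group $D$. Put $r=d_{\{1\}}$ and
\[ \tilde\xi=\xi\cdot\nu,\qquad\nu=(-1)\cdot\prod_{\alpha\in Q}(d_{\alpha E},d_{\alpha E})\cdot(r,r)^N. \]
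The group of $\tilde\xi$ is $\widetilde M=D\rtimes M$. It is irreducible, because $D$ acts on the coordinate lines by distinct characters and $M$ permutes these lines transitively. So the displayed tuple is admissible. The component $\nu$ is defined over $\Q$ by Proposition~\ref{prop:facts}~(ii). As $\partial\xi=1$, Corollary~\ref{cor:mult}~(ii) gives
\[ \sigma.\tilde\xi=(\sigma.\xi)\cdot\nu\qquad\text{for all }\sigma\in\Gamma_\Q. \]

\medskip\noindent\textbf{Step 2: The stabilizer.}
Let $\sigma\in\Gamma_L$, and choose $\alpha$ as in \eqref{eq:Q}. Conjugation by the permutation matrix $\alpha$ sends $\xi$ to $\alpha(\xi)$, and it permutes the commuting entries of $\nu$. Hence $\sigma.\tilde\xi=\tilde\xi^\alpha$.

Conversely, assume that $(\sigma.\xi)\cdot\nu=\tilde\xi^g$ with $g\in\GL(V)$. Then $g$ normalizes $\widetilde M$, and each entry of $\tilde\xi^g$ is $\widetilde M$-conjugate to an entry of $(\sigma.\xi)\cdot\nu$. The $(-1)$-eigenspaces of the latter entries, other than $r$, have dimension $|M|/2$, $|M|$ or $|E|$. So $r^g$ is $\widetilde M$-conjugate to $r$, and $g$ normalizes the normal closure $D$ of $r$. Therefore $g$ is a monomial matrix. Its underlying permutation $\bar g$ normalizes $M$, so $\bar g\in\Hol(M)$.

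Next, $d_E^g=d_{\bar gE}$ is $\widetilde M$-conjugate to an entry which lies in $D$ and has the same eigenvalues. This entry is some $d_{\alpha E}$ with $\alpha\in Q$. Hence $\bar gE=h\alpha E$ for some $h\in M$, and $\bar g=h\alpha$ by the choice of $E$. Now reduce the equality $(\sigma.\xi)\cdot\nu=\tilde\xi^g$ modulo $D$ and delete the trivial entries. We obtain
\[ \sigma.\xi=\alpha(\xi)^h=\alpha(\xi), \]
using Proposition~\ref{prop:facts}~(iii). By \eqref{eq:Q}, $\sigma\in\Gamma_L$.
\end{proof}

\subsection{Middle convolution}\label{ss:mc}

Since $\mu_w\subset K$, the Kummer cover of degree $w$ gives a rank one $\F_\ell$-local system $\mathcal L$ on $\A^1_K\setminus\{0\}$ with monodromy $\lambda$ at $0$. Let $\mathcal F$ be an $\F_\ell$-local system on $\A^1_{\Qbar}\setminus\ul t$. Its \emph{middle convolution} $\mathcal C(\mathcal F)$ is the relative parabolic cohomology of $\mathcal F(z)\otimes\mathcal L(z-t)$ over the $t$-line. Its stalk at $t\notin\ul t$ is
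\[ H^1\big(\P^1,\ \iota_*(\mathcal F(z)\otimes\mathcal L(z-t))\big), \]
where $\iota$ is the inclusion of the punctured line. By \cite[Sections 1--3]{DW}, this is an \'etale local system on $\A^1_{\Qbar}\setminus\ul t$ which agrees with its topological counterpart. Its stalk consists of the classes in the first cohomology of the fundamental group which vanish on each local monodromy group, and its monodromy is given by the braid action on cocycles.

We identify local systems with tuples up to isomorphism, that is, up to change of basis. The construction works in topological families, so $\mathcal C$ commutes with the braid action. Since $\mathcal L$ is defined over $K$, it also commutes with the action of $\Gamma_K$.

The next lemma is a special case of the results of \cite{Katz,DR,Vol}. We prove it because we need the explicit matrices.

\begin{lemma}\label{lem:mc}
Let $\ul A$ be an admissible tuple. Put $V_j=(A_j-1)V$ and $W=\bigoplus_{j=1}^nV_j$, and let $\pr_j:W\to W$ be the projector onto $V_j$.
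\begin{enumerate}[label=(\roman*)]
\item The tuple $\mathcal C(\ul A)=(B_1,\ldots,B_n)$ acts on $v=(v_j)\in W$ by
\[ (B_kv)_j=\begin{cases}v_j+(A_j-1)v_k&\text{if }j<k,\\-\lambda v_k&\text{if }j=k,\\v_j+\lambda(A_j-1)v_k&\text{if }j>k.\end{cases} \]
\item We have $B_k^w=1$ and $\ker(B_k-1)=\ker\pr_k$. The product $B=B_1\cdots B_n$ satisfies $B^w=1$ and has no nonzero fixed vector.
\item The group $\gen{B_1,\ldots,B_n}$ is irreducible.
\item The map $\mathcal C$ is injective on isomorphism classes of admissible tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cohomology class is a tuple $(f_1,\ldots,f_n,h)$ of affine transformations of $V$ with linear parts $(A_1,\ldots,A_n,\lambda)$, up to conjugation by translations. It is parabolic if and only if each $f_j$ has a fixed point. There is no condition at $t$ or at $\infty$, because $\lambda\neq1$ and $-\lambda\neq1$. We normalize by requiring the homothety $h$ to be centered at $0$. Parabolic classes then correspond to the vectors $(v_j)=(f_j(0))\in W$.

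The loop of $t$ around the $k$-th branch point acts through the braid $\tau_n\cdots\tau_{k+1}\tau_k^2\tau_{k+1}^{-1}\cdots\tau_n^{-1}$. It sends our tuple to
\[ \big(f_1,\ldots,f_{k-1},\ f_k^{h'},\ f_{k+1}^{h'h^{-1}},\ldots,f_n^{h'h^{-1}},\ h'\big),\qquad h'=h^{f_k}. \]
Here $h'$ is centered at $v_k$, and $h'h^{-1}$ is the translation by $(1-\lambda)v_k$. We renormalize by conjugating by the translation by $-v_k$. Conjugation by the translation by a vector $e$ adds $(1-A_j)e$ to $v_j$, and conjugation by $h$ multiplies $v_j$ by $\lambda$. As $A_kv_k=-v_k$, the formula follows.

(ii) The map $B_k$ is the identity on $\ker\pr_k$, and it acts on the quotient by $-\lambda\neq1$. This gives the claims about $B_k$.

Define $e_{n+1}=0$ and $e_k=v_k+A_ke_{k+1}\in V$. By descending induction on $k$, the $j$-th coordinate of $B_k\cdots B_nv$ is $v_j+(A_j-1)e_k$ for $j<k$, and $\lambda(v_j+(A_j-1)e_k)$ for $j\geq k$. Hence $B=\lambda(1+\psi\phi)$, where
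\[ \phi:W\to V,\quad v\mapsto\sum_jA_1\cdots A_{j-1}v_j,\qquad\quad\psi:V\to W,\quad e\mapsto\big((A_j-1)e\big)_j. \]
We have $\phi\psi=A_1\cdots A_n-1=-2$, so $(1+\psi\phi)^2=1$. Thus $B^w=1$, and the only possible eigenvalues of $B$ are $\pm\lambda\neq1$.

(iii) Let $\theta=\sum_k(B_k-1)$, so that $B_k-1=\theta\,\pr_k$. The image of $\theta$ contains that of $B-1$, so $\theta$ is invertible. Its block $V_k\to V_j$ is the restriction of $A_j-1$, multiplied by one of the nonzero scalars $1$, $(1+\lambda)/2$, $\lambda$ according as $j<k$, $j=k$, $j>k$.

Let $W'\neq0$ be an invariant subspace, and put $W'_k=\pr_kW'$. Then $\theta(\bigoplus_kW'_k)\subseteq W'\subseteq\bigoplus_kW'_k$. Comparing dimensions gives $W'=\bigoplus_kW'_k$, and then $(A_j-1)W'_k\subseteq W'_j$ for all $j,k$. The sum of the $W'_k$ inside $V$ is therefore a nonzero invariant subspace, so it equals $V$. It follows that $V_j=(A_j-1)V\subseteq W'_j$ for all $j$, that is, $W'=W$.

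(iv) Let $\Phi$ be an isomorphism from $\mathcal C(\ul A)$ to $\mathcal C(\ul A^\flat)$, where $\ul A^\flat$ is an admissible tuple on $V^\flat$. As $V_k=\bigcap_{j\neq k}\ker(B_j-1)$, the map $\Phi$ is a direct sum of isomorphisms $\Phi_k:V_k\to V_k^\flat$. It intertwines the maps $\theta$, so
\[ \Phi_j(A_j-1)v_k=(A_j^\flat-1)\Phi_kv_k\qquad\text{for all }v_k\in V_k. \]
If $\sum_kv_k=0$ in $V$, this shows that $\sum_k\Phi_kv_k$ is fixed by all $A_j^\flat$, hence is zero. Since the $V_k$ span $V$, the rule $\sum_kv_k\mapsto\sum_k\Phi_kv_k$ defines a nonzero linear map $V\to V^\flat$. It intertwines $\ul A$ and $\ul A^\flat$, so it is an isomorphism by irreducibility.
\end{proof}

\subsection{Proof of the theorem}\label{ss:proof}

We apply Lemma~\ref{lem:mc} to the tuple $\ul A$ of Lemma~\ref{lem:seed}. Then $\dim W=2N+n_0$, where $n_0$ does not depend on $N$. Since $(\ell-1)/w$ is odd, we can choose $N\geq2$ such that $2N>n_0$ and $\dim W$ is coprime to $(\ell-1)/w$. Let $G=\gen{B_1,\ldots,B_n}$.

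We use McLaughlin's theorem \cite{McL}: for an odd prime $\ell$ and an $\F_\ell$-vector space $W$, an irreducible subgroup of $\GL(W)$ generated by transvections is either $\SL(W)$ or the symplectic group of a nondegenerate alternating form.

\begin{lemma}\label{lem:big}
The group $G$ contains $\SL(W)$, and $\GL(W)=\F_\ell^\times\cdot G$.
\end{lemma}

\begin{proof}
Let $J$ be the set of the last $2N$ indices. For $k\in J$, the space $V_k$ is the $(-1)$-eigenline of $r$, so $B_k$ fixes a hyperplane pointwise and has determinant $-\lambda$. For $j<k$ in $J$, the product $B_jB_k$ is the identity on $\ker\pr_j\cap\ker\pr_k$, and it acts on the two-dimensional quotient by
\[ \begin{pmatrix}-\lambda&0\\-2\lambda&1\end{pmatrix}\begin{pmatrix}1&-2\\0&-\lambda\end{pmatrix}=\lambda\begin{pmatrix}-1&2\\-2&3\end{pmatrix}. \]
This is a single Jordan block with eigenvalue $\lambda\neq1$. As $\ell\nmid w$, the element $(B_jB_k)^w$ is a transvection. In particular, $B_j$ and $B_k$ do not commute.

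Let $G_0\neq1$ be the normal subgroup generated by the transvections in $G$. By Clifford's theorem, $W$ is a direct sum of irreducible $G_0$-modules which are conjugate under $G$. They are nontrivial and have a common dimension, which is at least $2$. A transvection acts nontrivially on only one summand. So the summands are pairwise nonisomorphic, and $G$ permutes them.

For $k\in J$, the map $B_k$ fixes a nonzero vector in each summand. It therefore stabilizes each summand, and acts nontrivially on exactly one. This summand is the same for all $k\in J$, because no two of these $B_k$ commute. The sum of the other summands then lies in $\bigcap_{k\in J}\ker\pr_k$, which has dimension $n_0<\frac12\dim W$. As all summands have equal dimension, there is only one. Thus $G_0$ is irreducible.

If $G_0$ were a symplectic group, then $B_k$ would be a similitude of its form. For $k\in J$, this similitude fixes pointwise a hyperplane, on which the form is nonzero because $\dim W\geq4$. It would then be an isometry, contradicting $\det B_k=-\lambda\neq1$. By McLaughlin's theorem, $G_0=\SL(W)$.

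Finally, the determinants of the elements of $\F_\ell^\times\cdot G$ include $-\lambda$ and all $(\dim W)$-th powers. These generate $\F_\ell^\times$, by the choice of $N$.
\end{proof}

\begin{theorem}\label{thm:exact}
The product-one component $\xi=(B_1,\ldots,B_n,B^{-1})\in\Comp(G)$ satisfies $K(\xi)=L$.
\end{theorem}

\begin{proof}
Let $\xi'$ be the component of $(B_1,\ldots,B_n)$, and let $\sigma\in\Gamma_K$. Admissibility is preserved by braids and by Galois conjugation. The map $\mathcal C$ commutes with both actions and is injective on isomorphism classes of admissible tuples, hence on their braid orbits. So Lemma~\ref{lem:seed} gives
\begin{equation}\label{eq:final}
\sigma.\xi'\text{ is $\GL(W)$-conjugate to }\xi'\iff\sigma\in\Gamma_L.
\end{equation}
Since $B^w=1$, we have $\partial(\sigma.\xi')=B$, and Corollary~\ref{cor:mult}~(ii) gives $\sigma.\xi=(\sigma.\xi')\cdot(B^{-1})$.

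Assume $\sigma\in\Gamma_L$. By \eqref{eq:final} and Lemma~\ref{lem:big}, we have $\sigma.\xi'=(\xi')^g$ for some $g\in G$. Comparing boundary monodromies gives $B^g=B$. Therefore $\sigma.\xi=\xi^g=\xi$, by Proposition~\ref{prop:facts}~(iii).

Conversely, assume $\sigma.\xi=\xi$. By Proposition~\ref{prop:facts}~(iv), the covers in $\xi'$ and in $\sigma.\xi'$ are homeomorphic. For both, $\infty$ is the only point whose local monodromy has no nonzero fixed vector, by Lemma~\ref{lem:mc}~(ii) and the branch cycle lemma. The induced homeomorphism of $\P^1(\C)$ thus fixes $\infty$, and $\sigma.\xi'$ is conjugate to $\xi'$. By \eqref{eq:final}, $\sigma\in\Gamma_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
All entries of $\xi$ have order dividing $w$, so $\xi$ is a product of components of degree $1$ defined over $K$. By Proposition~\ref{prop:two} and Theorem~\ref{thm:exact}, there are components $x,y$ defined over $K$ such that $K(xy)=K(\xi)=L$.
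\end{proof}

\begin{example}
Let $L$ be any number field containing a root of unity other than $\pm1$, and apply Theorem~\ref{thm:exact} with $K=\Q(\zeta_{w_L})$. The entries of $\xi$ which have a nonzero fixed vector all have eigenvalues $1$ and $-\lambda$. By the branch cycle lemma, $K\subseteq\Q(\xi)$, and hence $\Q(\xi)=L$. So $L$ is the field of definition of a component of connected $G$-covers of $\P^1$ unramified at infinity, for a group $G$ lying between $\SL_d(\F_\ell)$ and $\GL_d(\F_\ell)$ for some $d$ and $\ell$.
\end{example}

\end{document}
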